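\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\stab}{\operatorname{stab}}
\newcommand{\Ind}{\operatorname{Ind}}
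\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\newcommand{\Dgr}{\cD^{\mathrm{gr}}}

\begin{document}
\title{On Endotrivial Modules for Hopf Algebras and K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Noetherian Hopf algebra over $k=\C$. A finite dimensional $H$-module is endotrivial if it is invertible under the tensor product modulo modules of finite projective dimension. We construct a pointed Hopf algebra, finite over its center, with finitely many one dimensional modules and eventually periodic cohomology, whose group of endotrivial modules is not finitely generated. A subgroup of finite index retracts onto a free group of infinite rank. The algebra belongs to a family of cubic analogues of the enveloping algebras of detecting Lie superalgebras. For every member of the family, we identify the idempotent completed stable category, together with its tensor product, with a category of kernels for matrix factorizations of a Fermat cubic. In the main example, its Picard group is the derived autoequivalence group of a K3 surface modulo even shifts.
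\end{abstract}
\maketitle

\section{Introduction}

A module $M$ for a finite group is endotrivial when $M\otimes M^*$ is the direct sum of the trivial module and a projective module. Dade introduced these modules in \cite{Dade} and proved that, for an abelian $p$-group, they are stably isomorphic to syzygies of the trivial module. The basic general result is Puig's theorem \cite{Puig} that their stable classes form a finitely generated group. Carlson and Th\'evenaz later determined this group for all $p$-groups \cite{CT}.

How far Puig's theorem extends has been a recurring question. Carlson and Nakano raised it for finite group schemes and showed that each dimension contains only finitely many endotrivial modules \cite{CN1,CN2}. Talian raised it for classical Lie superalgebras in \cite{Tal1}. He found the group $\Z\times\Z_2$ for the detecting subalgebras of rank at least two, and in \cite{Tal2} he showed that syzygies and one dimensional modules account for everything over $\mathfrak{gl}(m|n)$. In these settings the tensor product is symmetric and the group is abelian. Nakano, Vashaw and Yakimov \cite[Section 4]{NVY} consider the group $T(H)$ for any finite dimensional Hopf algebra $H$, and ask whether it is finitely generated and what its structure is.

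Our starting point is the detecting subalgebra $\mathfrak e=\mathfrak q(1)^n$ of \cite{Tal1}. Its enveloping algebra is generated by anticommuting elements whose squares are central and primitive. Setting all of these squares equal to zero gives an exterior algebra. Setting just one linear combination of them equal to zero gives a hypersurface, which is again a Hopf superalgebra. Such hypersurfaces serve as the points of support varieties \cite{AB,NP}, and over them the modules of finite projective dimension take the place of the projective modules. We study what happens when $-1$ is replaced by a cube root of unity, so that the hypersurface is a cubic.

\begin{theorem}\label{T:main}
There is a pointed Hopf algebra $H$ over $k=\C$, free of finite rank over a central polynomial Hopf subalgebra, with the following properties.
\begin{enumerate}[(a)]
\item It has finitely many one dimensional modules, and $\Ext^*_H(M,N)$ is finitely generated over a polynomial ring in one variable for all finite dimensional $M$ and $N$.
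\item The stable classes of the finite dimensional modules $M$ satisfying
$$M\otimes M^*\cong k\oplus P,\qquad P\text{ of finite projective dimension},$$
form a group $T(H)$ under the tensor product.
\item A subgroup of finite index in $T(H)$ retracts onto a free group of infinite rank. In particular, $T(H)$ is neither finitely generated nor virtually solvable.
\end{enumerate}
\end{theorem}

Puig's theorem therefore fails for Hopf algebras which are finite over their centers, even under the finiteness conditions in (a). The algebra $H$ is infinite dimensional, and the question for finite dimensional Hopf algebras is not settled here.

The theorem comes from a complete description of the stable category. To each subgroup $\Gamma$ of the diagonal symmetries of $f=z_1^3+\dots+z_m^3$ we attach a Hopf algebra $H_\Gamma$. Theorem \ref{T:equivalence} states that, up to direct summands, its stable category is the category of $\Gamma\times\Gamma$-equivariant matrix factorizations of $f(z)-f(z')$. The tensor product of modules corresponds to convolution, that is, to composition of functors. When $m=6$ and $\Gamma$ consists of scalars, the invertible objects are the autoequivalences of the derived category of a K3 surface, taken modulo even shifts (Theorem \ref{T:picard}). Squares of spherical twists are represented by finite dimensional modules. We separate them by deforming to Picard rank one, where a theorem of Bayer and Bridgeland \cite{BB} applies.

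Several ingredients are borrowed. The algebras $H_\Gamma$ are hypersurfaces, in the sense of Negron and Pevtsova \cite{NP}, lying over quantum linear spaces \cite{AS}. The one variable factorizations in Section \ref{SS:rankone} are the defects of Brunner and Roggenkamp \cite{BR}. The idea of studying an autoequivalence by deforming it to a generic K3 surface is due to Huybrechts, Macr\`i and Stellari \cite{HMS}; see also \cite{AT,LO}.

\section{Notation and Preliminaries}

Throughout, $k=\C$ and $q$ is a primitive cube root of unity. We will often use the identity
\begin{equation}\label{E:cube}
(a+b)^3=a^3+b^3\quad\text{whenever } ab=q^{\pm1}ba .
\end{equation}
The idempotent completion of a category $\mathcal C$ is denoted $\mathcal C^\natural$. If $\mathcal C$ is monoidal, then $\Pic(\mathcal C)$ is the group of isomorphism classes of its invertible objects.

For a Noetherian algebra $A$, let $\Dsg(A)$ be the quotient of $D^b(\operatorname{mod}A)$ by the perfect complexes. We write $\sHom_A$ for morphisms in this category. Suppose that $A=C/(w)$, where $C$ is Noetherian of finite global dimension and $w$ is a central nonzerodivisor. Then $\Dsg(A)$ is the homotopy category of matrix factorizations of $w$, the Eisenbud operator $u$ is an isomorphism $\mathrm{id}\to[2]$, and $\sHom_A(M,N[n])=\Ext^n_A(M,N)$ for all large $n$. See \cite{Eis,Buch}.

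Fix $m\geq1$. Let $V=\F_3^m$, with its standard basis $e_1,\dots,e_m$ and dot product, and put $J=(1,\dots,1)$. A subspace $\Gamma\subseteq V$ acts on $k[z]=k[z_1,\dots,z_m]$ by $\gamma(z_i)=q^{\gamma_i}z_i$, fixing $f=\sum z_i^3$. Subspaces of $V$ are written multiplicatively when they appear inside an algebra. Set
$$
B=k[z]\rtimes\Gamma,\qquad
\Lambda_\Gamma=(B\otimes B^{\mathrm{op}})/(f\otimes1-1\otimes f),\qquad
\cD_\Gamma=\Dsg(\Lambda_\Gamma)^\natural .
$$
Writing $z'_i$ for right multiplication by $z_i$, we may view $\Dsg(\Lambda_\Gamma)$ as the category of $\Gamma\times\Gamma$-equivariant matrix factorizations of $f(z)-f(z')$. The following facts are standard; see \cite{Dyck}, \cite{PV}, \cite[Section 3]{BFK} and \cite[Appendix A]{KMV}.

\begin{proposition}\label{P:standard}
\begin{enumerate}[(a)]
\item The tensor product of factorizations over $B$ defines a monoidal structure $*$ on $\cD_\Gamma$ with unit $B$. If $P$ and $P'$ are $\Lambda_\Gamma$-modules which are finitely generated and projective as right $B$-modules, then $P*P'\cong P\otimes_BP'$ naturally.
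\item The category $\cD_\Gamma$ is the stable category of maximal Cohen--Macaulay modules over the completion of $\Lambda_\Gamma$ at the origin.
\item The residue field at the origin generates $\cD_0$ as a thick subcategory.
\item Let $R=k[z_1,z_1']/(z_1^3-z_1'^3)$ and let $P_i,P_i'$ be finitely generated $R$-modules. The outer tensor product induces an isomorphism of $\Z_2$-graded spaces
$$\bigotimes_{i=1}^m\sHom^*_R(P_i,P'_i)\cong\sHom^*_{\Lambda_0}(P_1\boxtimes\dots\boxtimes P_m,\ P'_1\boxtimes\dots\boxtimes P'_m).$$
\end{enumerate}
\end{proposition}

\section{Endotrivial Modules}

\subsection{The Hopf Algebras $H_\Gamma$}

Let
$$Q=\bigotimes_{i=1}^m k\langle x_i,y_i\rangle/(y_ix_i-qx_iy_i).$$
This is a skew polynomial ring, so it is Noetherian and Koszul of global dimension $2m$. We also write $x_i^{+}=x_i$ and $x_i^{-}=y_i$, and the letters $\epsilon,\epsilon'$ denote signs. The cubes of the generators are central. We list them as $t_1,\dots,t_{2m}$ and put
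$$w=\sum_{i=1}^m(x_i^3+y_i^3),\qquad S=Q/(w).$$
The group $G=\Gamma\times\Gamma^\perp$ has order $3^m$ and acts on $Q$ by
$$(\gamma,\delta)\cdot x_i^\epsilon=q^{\gamma_i+\epsilon\delta_i}x_i^\epsilon .$$

Choose a linear projection $\pi$ of $V$ onto $\Gamma$, with transpose $\pi^{\mathsf T}$. Define $a_i=\pi(e_i)\in\Gamma$ and $d_i=e_i-\pi^{\mathsf T}(e_i)\in\Gamma^\perp$. We regard these as elements of the first and second factor of $G$, respectively. They satisfy
\begin{equation}\label{E:ad}
d_i\cdot e_j+a_j\cdot e_i=e_i\cdot e_j .
\end{equation}

\begin{definition}
Let $U_\Gamma=Q\rtimes G$ and $H_\Gamma=U_\Gamma/(w)=S\rtimes G$. Define
$$\Delta(g)=g\otimes g\quad(g\in G),\qquad
\Delta(x_i^\epsilon)=d_i\otimes x_i^\epsilon+x_i^\epsilon\otimes a_i^{-\epsilon}.$$
\end{definition}

\begin{lemma}\label{L:hopf}
These formulas make $U_\Gamma$ and $H_\Gamma$ into pointed Hopf algebras in which the $t_j$ are central and primitive. The square of the antipode fixes $G$ and multiplies $x_i^\epsilon$ by $q^{-\epsilon}$. The one dimensional modules are the characters of $G$, with every $x_i^\epsilon$ acting as zero.
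\end{lemma}

\begin{proof}
By \eqref{E:ad},
$$(d_i\otimes x_i^\epsilon)(x_j^{\epsilon'}\otimes a_j^{-\epsilon'})
=q^{\epsilon' e_i\cdot e_j}\,(x_j^{\epsilon'}\otimes a_j^{-\epsilon'})(d_i\otimes x_i^\epsilon).$$
Hence $\Delta(x_i^\epsilon)$ commutes with $\Delta(x_j^{\epsilon'})$ for $i\ne j$, and $\Delta(y_i)\Delta(x_i)=q\Delta(x_i)\Delta(y_i)$. The relations involving $G$ are clearly preserved. So $U_\Gamma$ is a bialgebra generated by a group of grouplike elements and by skew primitive elements, and is therefore a pointed Hopf algebra. Its antipode sends $x_i^\epsilon$ to $-d_i^{-1}x_i^\epsilon a_i^{\epsilon}$, and \eqref{E:ad} gives the formula for the square. The $t_j$ are primitive by \eqref{E:cube}, so $(w)$ is a Hopf ideal.

Since $e_i\cdot e_i\neq0$, the vector $e_i$ does not lie in $\Gamma\cap\Gamma^\perp$. Thus $G$ acts nontrivially on $x_i^\epsilon$, which forces $x_i^\epsilon$ to vanish on any one dimensional module.
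\end{proof}

\subsection{The Stable Category}

Write $H=H_\Gamma$, and let $\widehat G$ be the group of one dimensional modules. The algebra $H$ is free of finite rank over $k[t_1,\dots,t_{2m-1}]$.

\begin{definition}
The \emph{stable category} $\stab(H)$ is the quotient of the bounded derived category of finite dimensional $H$-modules by the complexes of finite projective dimension over $H$. A finite dimensional module is \emph{endotrivial} if it is invertible in $\stab(H)$. We put $T(H)=\Pic(\stab(H))$.
\end{definition}

The antipode is bijective, so tensoring on either side preserves projective modules. Hence the tensor product does descend to $\stab(H)$. For a finite dimensional Hopf algebra, the same definition gives the usual stable category and the usual group.

Call a module \emph{nilpotent} if it is finite dimensional and every $t_j$ acts nilpotently on it. Equivalently, its composition factors lie in $\widehat G$. Part (a) below plays the role of the reduction to the principal block in \cite{Tal1}.

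\begin{lemma}\label{L:block}
\begin{enumerate}[(a)]
\item A finite dimensional module is the direct sum of a nilpotent module and a module of finite projective dimension.
\item Every object of $\stab(H)$ is isomorphic to a nilpotent module.
\item The functor $\stab(H)\to\Dsg(H)$ is fully faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Decompose the module into generalized eigenspaces for the $t_j$. We must show that $M$ has finite projective dimension when some $t_j$ acts invertibly on it. Since $|G|$ is invertible, it suffices to work over $S$.

A high syzygy $N$ of $M$ over $S$ has projective dimension at most one over $Q$. Finitely generated projective $Q$-modules are stably free, so $N$ is the cokernel of a square matrix $\varphi$ over $Q$, and $\varphi\psi=\psi\varphi=w$ for some matrix $\psi$. Let $\partial$ be the derivation of $Q$ which multiplies a monomial by its degree in the generator with cube $t_j$. Then
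$$\partial(\varphi)\psi+\varphi\,\partial(\psi)=3t_j=\partial(\psi)\varphi+\psi\,\partial(\varphi).$$
Thus $t_j$ is null homotopic on the periodic complex defined by $\varphi$ and $\psi$, and it annihilates $\Ext^n_S(M,-)$ for large $n$. It also acts invertibly on these groups, so they vanish.

(b) Put $H_r=H/(t_1^r,\dots,t_{2m-1}^r)$. This is the skew group algebra of a quotient of $Q$ by a homogeneous central regular sequence of length $2m$. It is therefore finite dimensional and self injective, and it has finite projective dimension over $H$. A bounded complex of nilpotent modules is a complex of $H_r$-modules for some $r$. Modulo perfect complexes over $H_r$, it is isomorphic to a module.

(c) By the Artin--Rees lemma, the bounded derived category of nilpotent modules embeds fully faithfully in $D^b(\operatorname{mod}H)$. A map from a bounded complex $P$ of finitely generated projective modules to a complex of $H_r$-modules factors through $H_r\otimes_HP$. The latter is a complex of nilpotent modules which is perfect over $H$. The claim now follows from Verdier's criterion for a functor between quotients to be fully faithful.
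\end{proof}

The Koszul dual $Q^!=\Ext^*_Q(k,k)$ is a twisted exterior algebra on the classes $\xi_i,\eta_i$ dual to $x_i,y_i$. It has dimension $4^m$, and its socle is spanned by $\tau=\xi_1\eta_1\cdots\xi_m\eta_m$.

\begin{lemma}\label{L:ext}
There are isomorphisms of graded algebras
$$\Ext^*_S(k,k)\cong Q^!\otimes k[u],\qquad \bigoplus_{n\in\Z}\sHom_S(k,k[n])\cong Q^!\otimes k[u^{\pm1}].$$
Consequently, morphism spaces in $\stab(H)$ are finite dimensional, and for every $\lambda\in\widehat G$,
\begin{equation}\label{E:count}
\sum_{\chi\in\widehat G}\ \sum_{n=0,1}\dim\sHom_H(\lambda,\chi[n])=4^m .
\end{equation}
\end{lemma}

\begin{proof}
The ring map $\Ext_S^*(k,k)\to Q^!$ is bijective in degree one, and hence surjective. The change of rings sequence shows that its kernel is generated by $u$, and that $u$ is a nonzerodivisor. The class $u$ is central and has internal degree three. So the quadratic relations of $Q^!$ already hold in $\Ext^2_S(k,k)$, which proves the first isomorphism. The second follows by inverting $u$. The spaces $\sHom_H(\lambda,\chi[n])$, as $\chi$ varies, are the $G$-isotypic components of $\sHom_S(k,k[n])$. The remaining claims follow from this and Lemma \ref{L:block}.
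\end{proof}

In the case of most interest, endotrivial modules can be recognized by Dade's condition.

\begin{lemma}\label{L:dade}
Suppose that $J\in\Gamma^\perp$. A finite dimensional module $M$ is endotrivial if and only if $M\otimes M^*\cong k\oplus P$ with $P$ of finite projective dimension.
\end{lemma}

\begin{proof}
By Lemma \ref{L:hopf}, the square of the antipode is conjugation by $g=(0,-J)\in G$. This identifies $M$ with $M^{**}$ and gives module maps
$$k\xrightarrow{\ c\ }M\otimes M^*\xrightarrow{\ c^*\ }k,\qquad k\longrightarrow M^*\otimes M\longrightarrow k .$$
The two composites are the traces of $g$ and $g^{-1}$ on $M$, in some order. They are complex conjugate.

Either condition in the lemma implies that $M\otimes M^*\cong k$ in $\stab(H)$, so we assume this and prove both. The map $c$ is the unit of the algebra $A=M\otimes M^*$, so $c\otimes 1_A$ is a split monomorphism. As $A\cong k$, the map $c$ is stably a split monomorphism. Since morphism spaces are finite dimensional, $c$ is a stable isomorphism, and so is its dual $c^*$. Therefore the scalar $c^*c$ is nonzero, and $M\otimes M^*=k\oplus P$ with $P$ stably zero.

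The other composite is then nonzero too, so $M^*\otimes M=k\oplus P'$. In $\stab(H)$ we have
$$M\cong M\otimes M^*\otimes M\cong M\oplus(M\otimes P'),$$
whence $M\otimes P'=0$. Finally $P'$ is a summand of $M^*\otimes M\otimes P'$, so $P'=0$ and $M$ is invertible.
\end{proof}

\section{Computing the Stable Category}

\subsection{From Modules to Bimodules}

\begin{lemma}\label{L:coaction}
The formulas
$$\rho(\gamma)=\gamma\otimes\gamma,\qquad
\rho(z_i)=d_i\otimes z_i+x_i\otimes a_i^{-1}+y_i\otimes a_i$$
make $B$ a left $U_\Gamma$-comodule algebra, and $\rho(f)=w\otimes1+1\otimes f$.
\end{lemma}

\begin{proof}
Call the three terms $Z_i$, $X_i$ and $Y_i$, in order. By \eqref{E:ad}, terms with different indices commute, while
$$Z_iX_i=qX_iZ_i,\qquad Y_iZ_i=qZ_iY_i,\qquad Y_iX_i=qX_iY_i .$$
Conjugation by $\gamma\otimes\gamma$ multiplies each of the three by $q^{\gamma_i}$. So $\rho$ defines an algebra map $B\to U_\Gamma\otimes B$. The coaction axioms are immediate on generators. Two applications of \eqref{E:cube} give
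$$\rho(z_i)^3=(Z_i+X_i)^3+Y_i^3=1\otimes z_i^3+(x_i^3+y_i^3)\otimes1. \qedhere$$
\end{proof}

For a $U_\Gamma$-module $M$, let
$$\Psi(M)=\Psi_\Gamma(M)=M\otimes B,$$
where $B$ acts on the left through $\rho$ and on the right by multiplication. This is an exact functor. By Lemma \ref{L:coaction}, the element $f\otimes1-1\otimes f$ of $B\otimes B^{\mathrm{op}}$ acts on $\Psi(M)$ as $w$ acts on $M$. So $\Psi$ takes $H_\Gamma$-modules to $\Lambda_\Gamma$-modules.

Since $w$ is a nonzerodivisor on $U_\Gamma$, we have
$$\Psi(H_\Gamma)=\Lambda_\Gamma\otimes^{\mathbf L}_{B\otimes B^{\mathrm{op}}}\Psi(U_\Gamma).$$
This has finite projective dimension over $\Lambda_\Gamma$, because $B\otimes B^{\mathrm{op}}$ has finite global dimension. Hence $\Psi$ induces a triangle functor $\stab(H_\Gamma)\to\cD_\Gamma$. We have $\Psi(k)=B$, and coassociativity of $\rho$ gives
$$\Psi(M)\otimes_B\Psi(N)=M\otimes N\otimes B=\Psi(M\otimes N).$$
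By Proposition \ref{P:standard}(a), the induced functor is monoidal. The rest of this section proves the following.

\begin{theorem}\label{T:equivalence}
For every $m\geq 1$ and every $\Gamma\subseteq V$, the functor $\Psi$ induces an equivalence of monoidal triangulated categories
$$\stab(H_\Gamma)^\natural\simeq\cD_\Gamma .$$
\end{theorem}

The one dimensional modules are invertible and generate $\stab(H_\Gamma)$. So $\Psi$ is fully faithful provided that the maps
\begin{equation}\label{E:compare}
\sHom_{H_\Gamma}(k,\chi[n])\longrightarrow\sHom_{\Lambda_\Gamma}(B,\Psi(\chi)[n])
\end{equation}
are bijective for all $\chi\in\widehat G$ and $n\in\Z$. We will show that they are injective and then compare dimensions.

\subsection{The Rank One Case}\label{SS:rankone}

Let $m=1$ and $\Gamma=0$, and drop the subscripts. Then $G$ is generated by $d$, and $\rho(z)=d\otimes z+(x+y)\otimes1$. For $j=0,1,2$, let $\chi_j(d)=q^j$ and $l_j=z-q^jz'$. We have
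$$\Lambda_0=R=k[z,z']/(l_0l_1l_2),\qquad \Psi(\chi_j)=R_j:=R/(l_j).$$

Let $M^+$ and $M^-$ each have a basis $v_0,v_1$ with $dv_j=q^jv_j$. Set $xv_0=v_1$ in $M^+$ and $yv_1=v_0$ in $M^-$, and let all other actions of $x$ and $y$ on basis vectors be zero. The exact sequence
\begin{equation}\label{E:theta}
0\longrightarrow k\longrightarrow M^-\longrightarrow M^+\longrightarrow k\longrightarrow0,
\end{equation}
whose middle map sends $v_1$ to $v_1$, defines a class $\theta$ which is a nonzero multiple of $\xi\eta$.

\begin{lemma}\label{L:rankone}
We have $\sum_j\sum_{n=0,1}\dim\sHom_R(R_0,R_j[n])=4$, and $\Psi(\theta)\neq0$ in $\Dsg(R)$.
\end{lemma}

\begin{proof}
The module $R_0$ is maximal Cohen--Macaulay, so the stable morphisms in positive degrees are Ext groups. They are computed from the resolution
$$\cdots\xrightarrow{\ l_0\ }R\xrightarrow{\ l_1l_2\ }R\xrightarrow{\ l_0\ }R\longrightarrow R_0 .$$
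For $j\ne0$ we get $R/(l_0,l_j)=k$ in odd degrees and zero in even degrees. For $j=0$ we get zero in odd degrees and $R/(l_0,l_1l_2)=k[z']/(z'^2)$ in even degrees. This proves the first claim.

In $\Psi(M^+)$ we have $l_0(v_0\otimes1)=v_1\otimes1$, and in $\Psi(M^-)$ we have $l_1(v_1\otimes1)=v_0\otimes1$. So $\Psi$ carries \eqref{E:theta} to
$$0\longrightarrow R_0\xrightarrow{\ l_1\ }R/(l_0l_1)\xrightarrow{\ l_0\ }R/(l_0l_1)\longrightarrow R_0\longrightarrow0 .$$
The resolution maps to this sequence by $1$, $1$ and $l_2$ in degrees $0$, $1$ and $2$. Hence $\Psi(\theta)$ is the class of $l_2=(1-q^2)z'$ in $k[z']/(z'^2)$, which is nonzero.
\end{proof}

\subsection{All Ranks}

\begin{proposition}\label{P:trivial}
For every $m$, the functor $\Psi_0:\stab(H_0)\to\cD_0$ is fully faithful.
\end{proposition}

\begin{proof}
The Hopf algebra $U_0$ and its coaction are tensor powers of those in rank one. So $\Psi_0$ commutes with outer tensor products. The class $\theta^{\boxtimes m}\in\Ext_S^{2m}(k,k)$ has internal degree $2m$ and nonzero image in $Q^!$. By Lemma \ref{L:ext}, it is a nonzero multiple of $\tau$. Lemma \ref{L:rankone} and Proposition \ref{P:standard}(d) now give $\Psi_0(\tau)\ne0$.

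Let $\alpha:k\to\chi[n]$ be nonzero. Write $\alpha=\sum_j\alpha_ju^j$ with $\alpha_j\in Q^!$ of degree $n-2j$, and take $j$ maximal with $\alpha_j\neq0$. There is a monomial $\beta\in Q^!$ such that $\beta\alpha_j$ is a nonzero multiple of $\tau$. The other products $\beta\alpha_i$ vanish for degree reasons. Since $\beta$ is an eigenvector for $G$, it defines a morphism of $\stab(H_0)$ with source $\chi[n]$, and $\beta\alpha$ is a nonzero multiple of $\tau u^j$. As $u$ is invertible, $\Psi_0(\alpha)\neq0$.

Thus \eqref{E:compare} is injective. Sum the dimensions over all $\chi$ and over two consecutive values of $n$. The source gives $4^m$ by \eqref{E:count}, and the target gives $4^m$ by Lemma \ref{L:rankone} and Proposition \ref{P:standard}(d). So \eqref{E:compare} is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:equivalence}]
Let $\Ind$ and $\Res$ denote induction and restriction between $\Lambda_0$ and $\Lambda_\Gamma$. Both are exact and preserve projective modules, so they give an adjoint pair between $\cD_0$ and $\cD_\Gamma$. Every object $P$ of $\cD_\Gamma$ is a summand of $\Ind\Res P$. Orthogonality of characters gives
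\begin{equation}\label{E:ind}
\Ind k[z]=B\otimes_{k[z]}B\cong\bigoplus_{\lambda\in\widehat\Gamma}\Psi_\Gamma(\lambda),
\end{equation}
where $\lambda$ is extended to $G$ trivially on $\Gamma^\perp$.

We first describe $\Res\Psi_\Gamma$. The group of grouplike elements of $H_0$ is $V$. Given an $H_\Gamma$-module $M$, make $F(M)=M\otimes k\Gamma$ into an $H_0$-module by
$$x_i^\epsilon(v\otimes\gamma)=x_i^\epsilon v\otimes a_i^{-\epsilon}\gamma,\qquad
e_i(v\otimes\gamma)=q^{-\gamma_i}d_iv\otimes\gamma .$$
The relations hold by \eqref{E:ad}. Since $z_i\gamma=q^{-\gamma_i}\gamma z_i$ in $B=k\Gamma\otimes k[z]$, we have
$$\Res\circ\Psi_\Gamma=\Psi_0\circ F .$$

Decompose $k\Gamma$ into characters. This writes the $S$-module $F(M)$ as a direct sum of twists of $M$ by automorphisms of $S$, naturally in $M$, and one summand is $M$ itself. So $F$ induces a functor between the stable categories. This functor is faithful, because $\sHom_{H_\Gamma}$ is the space of $G$-invariants in $\sHom_S$. By Proposition \ref{P:trivial}, the functor $\Psi_\Gamma$ is faithful.

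Next we count dimensions. By \eqref{E:ind}, adjunction and Proposition \ref{P:trivial},
\begin{equation}\label{E:adjoint}
\bigoplus_{\lambda\in\widehat\Gamma}\sHom_{\Lambda_\Gamma}(\Psi_\Gamma(\lambda),\Psi_\Gamma(\chi)[n])\cong\sHom_{H_0}(k,F(\chi)[n]).
\end{equation}
The module $F(\chi)$ is the direct sum, over $\gamma\in\Gamma$, of the characters
$$v\longmapsto q^{-\gamma\cdot v}\,\chi(v-\pi^{\mathsf T}v)$$
of $V$. Here $1-\pi^{\mathsf T}$ is a projection onto $\Gamma^\perp$, so this character determines both $\chi|_{\Gamma^\perp}$ and $\gamma$. Hence $\bigoplus_\chi F(\chi)$ contains each character of $V$ exactly $|\Gamma|$ times.

Summed over $\chi$ and two consecutive $n$, the spaces in \eqref{E:adjoint} therefore have dimension $|\Gamma|\,4^m$. By \eqref{E:count}, this is also the total dimension of the corresponding spaces $\sHom_{H_\Gamma}(\lambda,\chi[n])$. So \eqref{E:compare} is bijective and $\Psi_\Gamma$ is fully faithful.

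It remains to show that the image generates $\cD_\Gamma$ as a thick subcategory. The Koszul complex on $z_1,\dots,z_m$ resolves the residue field of $\Lambda_0$ by sums of copies of the bimodule $k[z]$. By Proposition \ref{P:standard}(c), the bimodule $k[z]$ generates $\cD_0$. Hence $\Ind k[z]$ generates $\cD_\Gamma$, and it lies in the image by \eqref{E:ind}.
\end{proof}

\section{Computing $T(H)$ in Rank Six}

\begin{convention}
From now on $m=6$ and $\Gamma=\langle J\rangle$, so that $\Gamma$ acts on the variables by scalars. We write $H=H_\Gamma$, $\Lambda=\Lambda_\Gamma$ and $\cD=\cD_\Gamma$. Since $J\cdot J=0$, Lemma \ref{L:dade} applies.
\end{convention}

Let $L=\Z^2/\Z(3,-3)$. Grade $k[z,z']$ by $L$, with the $z_i$ in degree $(1,0)$ and the $z'_i$ in degree $(0,1)$. Let $\Dgr$ be the homotopy category of $L$-graded matrix factorizations of $f(z)-f(z')$ of finite rank. It is a Krull--Schmidt category in which $[2]$ is the shift of grading by $(3,0)$. The quotient $L/\Z(3,0)$ is the character group of $\Gamma\times\Gamma$. Reducing the grading therefore gives a monoidal triangle functor $\Dgr\to\cD$, written $P\mapsto\overline P$, such that
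\begin{equation}\label{E:orbit}
\Hom_{\cD}(\overline P,\overline{P'})=\bigoplus_{j\in\Z}\Hom_{\Dgr}(P,P'[2j]).
\end{equation}

The next proposition assembles known results.

\begin{proposition}\label{P:k3}
There is a complex projective K3 surface $X$ and a triangle equivalence $\Dgr\simeq D^b(X\times X)$ which takes $*$ to convolution of Fourier--Mukai kernels.
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the dg category of $\Z$-graded matrix factorizations of $f$. By \cite[Section 5]{BFK}, the category $\Dgr$ is the homotopy category of perfect $\mathcal T$-bimodules, with $*$ corresponding to composition. By Orlov's theorem \cite{Orl}, in the dg form given in \cite[Section 6]{BFK}, the category $\mathcal T$ is equivalent to the Kuznetsov component
$$\langle\cO_Y,\cO_Y(1),\cO_Y(2)\rangle^\perp\subset D^b(Y)$$
of the Fermat cubic fourfold $Y=\{f=0\}$.

The cubic $Y$ contains the disjoint planes $\Pi_j=\{z_{2i-1}+q^jz_{2i}=0,\ i=1,2,3\}$, for $j=0,1$. The square of the hyperplane class and $[\Pi_0]+[\Pi_1]$ span a lattice with Gram matrix $\left(\begin{smallmatrix}3&2\\2&6\end{smallmatrix}\right)$. So $Y$ is special of discriminant $14$ and has an associated K3 surface in the sense of Hassett \cite{Has}. By \cite[Corollary 29.7]{BLMNPS}, which extends \cite{AT}, the Kuznetsov component of any such cubic is equivalent to $D^b(X)$ for a projective K3 surface $X$. The equivalence is a Fourier--Mukai functor, so it lifts to dg categories. Finally, perfect bimodules over $D^b(X)$ are the objects of $D^b(X\times X)$ by \cite{Toen}.
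\end{proof}

We identify $\Dgr$ with $D^b(X\times X)$. Its unit is the structure sheaf $\cO_\Delta$ of the diagonal, and its Picard group is the group $\Aut D^b(X)$ of exact $k$-linear autoequivalences.

\begin{theorem}\label{T:picard}
There is an isomorphism
$$\Pic(\stab(H)^\natural)\cong\Aut D^b(X)/\langle[2]\rangle .$$
An autoequivalence with kernel $P$ corresponds to an element of $T(H)$ if and only if the class of $\overline P$ in $K_0(\cD)$ is an integer combination of the classes of the $\Psi(\chi)$, for $\chi\in\widehat G$.
\end{theorem}

\begin{proof}
By Theorem \ref{T:equivalence}, we must study the homomorphism $\Pic(\Dgr)\to\Pic(\cD)$. Suppose that $P\in\Dgr$ satisfies $\overline P\cong B$. By \eqref{E:orbit}, the identity of $P$ factors through a finite sum of even shifts of $\cO_\Delta$. So $P$ is itself such a sum, and comparing endomorphism spaces shows that there is just one term. In particular, the kernel is $\langle[2]\rangle$.

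Now let $N\in\cD$ be invertible. By \eqref{E:orbit},
$$\Hom_\cD(N,N[1])\cong\Hom_\cD(B,B[1])=\HH^{\mathrm{odd}}(X)=0 .$$
By Proposition \ref{P:standard}(b), we may represent $N$ by a maximal Cohen--Macaulay module over the completion $\widehat\Lambda$, and this module has no self extensions.

We now use \cite[Proposition 6.1]{KMV}: if $A$ is a Noetherian nonnegatively graded $\C$-algebra with finite dimensional components, then a finitely generated $\widehat A$-module $N$ with $\Ext^1(N,N)=0$ is the completion of a finitely generated graded $A$-module. Thus $N$ comes from a $\Z$-graded $\Lambda$-module, that is, from a module over $k[z,z']/(f(z)-f(z'))$ graded by $\Z\times\Z_3\times\Z_3$. The degrees $(1;1,0)$ and $(1;0,1)$ of the variables generate the subgroup
$$\{(n;a,b): n\equiv a+b \bmod 3\}\cong L .$$
The module splits according to the three cosets of this subgroup. Shifting the $\Z$-grading on each summand makes it $L$-graded without changing $N$. Therefore $N\cong\overline P$ for some $P\in\Dgr$.

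Likewise $N^{-1}\cong\overline{P'}$. By the first paragraph, $P*P'$ and $P'*P$ are shifts of $\cO_\Delta$, so $P$ is invertible. This proves the isomorphism.

The essential image of $\stab(H)$ is a dense triangulated subcategory of $\cD$. By Thomason's theorem \cite[Theorem 2.1]{Tho}, an object belongs to such a subcategory exactly when its class lies in the image of the Grothendieck group of the subcategory. Here that image is generated by the classes of the $\Psi(\chi)$. If a finite dimensional module is invertible in $\stab(H)^\natural$, its inverse is its dual, so it is invertible in $\stab(H)$. This proves the second statement.
\end{proof}

\begin{note}
The K3 surface is already visible in the cohomology of $H$. A monomial $\prod_{i\in I}\xi_i\prod_{i\in I'}\eta_i$ is $G$-invariant exactly when $I=I'$ has size $0$, $3$ or $6$, or when one of $I,I'$ is empty and the other has size $6$. So $\Ext^*_H(k,k)$ is free over $k[u]$ on $24$ generators of even degree. This agrees with $\dim\HH^*(X)=24$.
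\end{note}

\section{A Non-finiteness Theorem for $T(H)$}

Let $\Aut^0(X)$ be the group of autoequivalences of $D^b(X)$ which act trivially on $H^*(X,\Z)$. We regard $T(H)$ as a subgroup of $\Aut D^b(X)/\langle[2]\rangle$ and put
$$T^0(H)=T(H)\cap\bigl(\Aut^0(X)/\langle[2]\rangle\bigr).$$

\subsection{Spherical Twists}

A line bundle $E$ on $X$ is a spherical object. It defines an autoequivalence $\mathsf T_E$ whose kernel is the cone of the evaluation map $E^\vee\boxtimes E\to\cO_\Delta$; see \cite{ST}.

\begin{lemma}\label{L:torelli}
The subgroup $T^0(H)$ has finite index in $T(H)$. It contains $\mathsf T_E^2$ for every line bundle $E$.
\end{lemma}

\begin{proof}
In the convolution ring $K_0(X\times X)$, the class $e=[E^\vee\boxtimes E]$ satisfies $e^2=2e$, because the Euler characteristic of $\cO_X$ is $2$. The kernel of $\mathsf T_E^2$ therefore has class $(1-e)^2=1$. So $\mathsf T_E^2$ acts trivially on cohomology, and it lies in $T(H)$ by Theorem \ref{T:picard}.

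For the first claim, let $N(X)$ be the numerical Grothendieck group. The pairing
$$\langle A,A'\rangle=\dim\Hom_\cD(A,A')-\dim\Hom_\cD(A,A'[1])$$
is additive on triangles, since $\cD$ is $2$-periodic. By \eqref{E:orbit}, it pulls back to the Euler form on $D^b(X\times X)$. The action of a kernel on $N(X)$ is determined by its Euler pairings with outer tensor products. Hence each $M\in T(H)$ acts on $N(X)$ as some element $\sum n_\chi\chi$ of the group ring $\Z[\widehat G]$ does.

Both $M$ and the $\chi$ act by isometries of the Euler form. Taking adjoints, we see that $M^{-1}$ acts as $\sum n_\chi\chi^{-1}$. On each $\widehat G$-eigenspace of $N(X)\otimes\C$, it follows that $M$ acts by a scalar $s\in\Z[q]$ with $s\bar s=1$. There are only six such scalars. So $T(H)$ acts on $N(X)$ through a finite group.

The group of Hodge isometries of the transcendental lattice of a projective K3 surface is also finite \cite[Chapter 3]{Huy}. Therefore $T(H)$ acts on $H^*(X,\Z)$ through a finite group, and $T^0(H)$ is the kernel of this action.
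\end{proof}

\subsection{Deformation to Picard Rank One}

We will use the following theorem of Bayer and Bridgeland.

\begin{theorem}[{\cite[Theorem 1.4]{BB}}]\label{T:BB}
Let $X'$ be a complex projective K3 surface of Picard rank one. Then $\Aut^0(X')$ is the product of $\langle[2]\rangle$ and the free group on the autoequivalences $\mathsf T_E^2$, where $E$ runs over the spherical vector bundles on $X'$.
\end{theorem}

Fix a primitive ample line bundle $\cO(1)$ on $X$. The formal deformation space of the pair $(X,\cO(1))$ is smooth of dimension $19$. A line bundle which is not a power of $\cO(1)$ deforms only along a proper closed subspace, and there are countably many line bundles. A very general line through the origin therefore gives a smooth projective family $\cX$ over $W=\C[[t]]$ with special fiber $X$, to which $\cO(1)$ extends, and whose geometric generic fiber $X'$ has Picard rank one. The algebraic closure of $\C((t))$ is isomorphic to $\C$, so we may regard $X'$ as a complex K3 surface.

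\begin{proposition}\label{P:deform}
There is a homomorphism $\Aut^0(X)\to\Aut^0(X')$ which takes $[2]$ to $[2]$, and takes $\mathsf T^2_{\cO_X(n)}$ to $\mathsf T^2_{\cO_{X'}(n)}$ for every $n\in\Z$.
\end{proposition}

\begin{proof}
Let $P$ be the kernel of an element of $\Aut^0(X)$. Then $\ch(P)=\ch(\cO_\Delta)$ in $H^*(X\times X,\mathbb Q)$. Since $P$ is invertible, the natural map $\HH^i(X)\to\Ext^i(P,P)$ is bijective for all $i$. In particular, $\Ext^i(P,P)$ vanishes when $i$ is odd or negative.

We claim that $P$ extends to a perfect complex on $\cX\times_W\cX$. The fourfold $X\times X$ has trivial canonical bundle. By \cite{BF}, the semiregularity map
$$\sigma:\Ext^2(P,P)\longrightarrow\bigoplus_pH^{p+2}(X\times X,\Omega^p)$$
is then Serre dual to the natural map $\HH^2(X\times X)\to\Ext^2(P,P)$. The latter is already surjective on the summand $\HH^2(X)\otimes1$. So $\sigma$ is injective.

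Suppose that $P$ has been extended over $W/(t^r)$. The obstruction to extending it over $W/(t^{r+1})$ lies in $\Ext^2(P,P)$, by \cite[Theorem 3.1.1]{Lie}. The semiregularity theorem for perfect complexes \cite{Pri} says that, in a smooth proper family, $\sigma$ annihilates this obstruction whenever the horizontal lift of each $\ch_p(P)$ lies in the $p$th step of the Hodge filtration. That condition holds here, because $\ch(P)=\ch(\cO_\Delta)$ and the diagonal deforms. Thus the obstruction vanishes for every $r$. The existence theorem \cite[Proposition 3.6.1]{Lie} now gives an extension $P_W$ on $\cX\times_W\cX$.

The extension is unique up to isomorphism. Indeed, if $P_W'$ is another, then $\mathbf R\!\Hom(P_W,P'_W)$ is a perfect complex of $W$-modules whose reduction modulo $t$ has cohomology only in even degrees. Its cohomology is therefore free and commutes with reduction. So the identity of $P$ lifts to a map $P_W\to P'_W$. The cone has closed support disjoint from the special fiber, and it vanishes by properness.

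Uniqueness shows that $P\mapsto P_W$ respects convolution and the unit. Restricting to $X'$ gives a homomorphism to $\Aut D^b(X')$. Its image lies in $\Aut^0(X')$, because $\ell$-adic Chern characters are compatible with the specialization isomorphism for a smooth proper family. The kernels of $[2]$ and of $\mathsf T_{\cO(n)}^2$ are defined over $W$ by the same formulas as on $X$. So uniqueness also gives the stated values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $H=H_\Gamma$ with $m=6$ and $\Gamma=\langle J\rangle$. By Lemma \ref{L:hopf}, it is a pointed Hopf algebra with $3^6$ one dimensional modules, and it is free of finite rank over the central Hopf subalgebra $k[t_1,\dots,t_{11}]$. Lemmas \ref{L:block}(a) and \ref{L:ext}, with induction on composition length, show that $\Ext^*_H(M,N)$ is finitely generated over $k[u]$. This proves (a). Part (b) follows from Lemmas \ref{L:block}(b) and \ref{L:dade}.

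Let $\mathbf F$ be the free group on symbols $s_n$, for $n\in\Z$. The line bundles $\cO_{X'}(n)$ are pairwise nonisomorphic spherical vector bundles. By Theorem \ref{T:BB}, there is a homomorphism
$$\Aut^0(X')/\langle[2]\rangle\longrightarrow\mathbf F$$
which sends $\mathsf T^2_{\cO_{X'}(n)}$ to $s_n$ and all the other free generators to $1$. Composing with the map of Proposition \ref{P:deform} gives a homomorphism $r:T^0(H)\to\mathbf F$.

By Lemma \ref{L:torelli}, the assignment $s_n\mapsto\mathsf T^2_{\cO_X(n)}$ defines a homomorphism $\mathbf F\to T^0(H)$, and it is a section of $r$. Thus $T^0(H)$ retracts onto $\mathbf F$. It is therefore neither finitely generated nor virtually solvable. Since $T^0(H)$ has finite index in $T(H)$, the same holds for $T(H)$. This proves (c).
\end{proof}

\end{document}
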